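# On Residual Finiteness of Monoids with Chain Conditions on One-Sided Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Ruškuc proved that a monoid with finitely many left and right ideals is residually finite if and only if its Schützenberger groups are. We show that finiteness can be replaced by the descending chain condition. In fact, the descending chain condition on right ideals alone makes residual finiteness equivalent to residual finiteness of the actions on the individual $\mathcal R$-classes. A monoid with the ascending chain condition on left and right ideals is residually finite if and only if it is stable and its Schützenberger groups are residually finite; here one side does not suffice. We also determine exactly which chain and antichain conditions on principal one-sided ideals yield such criteria. The answers are collected in Table 1.

## 1 Introduction

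A monoid is residually finite if its elements can be told apart in finite homomorphic images. Two classical theorems supply such monoids. Malcev [8] proved that all finitely generated commutative monoids are residually finite. Golubov [3] proved that a regular monoid with residually finite maximal subgroups is residually finite if it has *finite $\mathcal J$-type*, that is, if each $\mathcal J$-class contains only finitely many $\mathcal R$- and $\mathcal L$-classes.

For an arbitrary monoid $M$, Gray and Ruškuc [4] examined the following two assertions.

- **(S)** $M$ is residually finite if and only if all its Schützenberger groups are.
- **(SA)** $M$ is residually finite if and only if all its Schützenberger groups, and its actions on $M/\mathcal L$ and $M/\mathcal R$, are.

They showed that both fail in general, and that both hold if $M$ has finitely many left and right ideals [4, Theorem 7.2]. See [1] for another proof and [10, 11] for related separability properties.

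The strongest version we know of is recorded in [4, Remark 7.4], where it is credited to a referee. It says that (S) holds if $M$ has finite $\mathcal J$-type and every $x$ satisfies $ex=x=xf$ for some $e,f$ such that the intervals $[J_x,J_e]$ and $[J_x,J_f]$ of $\mathcal J$-classes are finite. This contains Golubov's theorem. It does not contain Malcev's, since its hypothesis fails for $\langle a,b\mid ab=ba=b\rangle$.

Our aim is to find out how much of the finiteness hypothesis is needed. Having finitely many right ideals amounts to three conditions on the poset of $\mathcal R$-classes:

- $A_R$: there is no infinite ascending chain;
- $D_R$: there is no infinite descending chain;
- $F_R$: there is no infinite antichain.

Let $A_L,D_L,F_L$ be their duals. The descending chain condition (DCC) on right ideals is $D_R+F_R$, and the ascending chain condition (ACC) is $A_R+F_R$. We prove the following.

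- Suppose $M$ has DCC on right ideals, or has ACC on right ideals and satisfies $F_L$. Then $M$ is residually finite if and only if its action on each individual $\mathcal R$-class is (Theorems 4.2 and 6.2).
- Assertion (S) holds under DCC on left and right ideals (Corollary 4.3). It also holds under ACC on left and right congruences, which includes Malcev's theorem (Corollary 6.4).
- Assertion (SA) holds under ACC on left and right ideals (Theorem 6.3).
- The intervals in [4, Remark 7.4] need only satisfy DCC, each on one side (Theorem 7.1).

In terms of the six conditions, the criteria (S) and (SA) cannot be pushed further. A set of these conditions guarantees the assertion in a row of Table 1 *if and only if* it contains one of the sets listed in that row, or the left-right dual of one.

| Assertion | Monoids | Sufficient sets | Reference |
|---|---|---|---|
| (S) | finite $\mathcal J$-type | $\{F_R,D_R\}$, $\{F_L,F_R,A_R\}$, $\{F_R,D_L,A_L\}$, $\{F_R,D_L,A_R\}$ | Theorem 7.4 |
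| (S) | all | $\{F_L,F_R,D_R,D_L\}$, $\{F_L,F_R,D_R,A_L\}$ | Theorem 8.3 |
| (SA) | all | $\{F_L,F_R,D_R\}$, $\{F_L,F_R,A_L,A_R\}$ | Theorem 8.3 |

**Table 1.** The chain and antichain conditions that suffice.

As in [4], we separate elements by counting residuals of subsets of an $\mathcal H$-class. The main new step is to prove that ideals are recognisable. Under ACC on both sides, or DCC on both sides, this follows from a theorem of de Luca and Varricchio [2]: a set closed under both a left-monotone and a right-monotone well-quasi-order is recognisable. They also show that one such order is not enough in general, and our one-sided Proposition 4.1 needs a different argument.

## 2 Preliminaries

We use Green's relations, Green's lemma and Schützenberger groups as in [7, Chapter 2] and [4, Section 2]. We write $x\le_{\mathcal R}y$ if $x\in yM$, and similarly for $\mathcal L$ and $\mathcal J$. Ideals may be empty. We use without further comment that the Schützenberger groups of a residually finite monoid are residually finite [4, Theorem 3.1].

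By Ramsey's theorem, under $F_R$ every infinite sequence has a weakly monotone subsequence for $\le_{\mathcal R}$. Under $D_R+F_R$ it can be taken ascending, and under $A_R+F_R$ descending. This gives the descriptions of DCC and ACC used above; compare [9, Theorem 3.2].

An action is *residually finite* if any two distinct points are separated by a homomorphism to an action on a finite set. The monoid $M$ acts on the right on $M/\mathcal L$ and on the left on $M/\mathcal R$. For an $\mathcal R$-class $R$, the *Schützenberger action* on $R^0=R\cup\{0\}$ is defined by $x\cdot m=xm$ if $x,xm\in R$, and $x\cdot m=0$ otherwise.

We call $M$ *right stable* if $x=sxt$ implies $xt\,\mathcal R\,x$. Equivalently, $xt\,\mathcal J\,x$ implies $xt\,\mathcal R\,x$. Left stability is dual, and *stable* means both.

**Lemma 2.1.** *If $M$ satisfies $D_R$, or has finite $\mathcal J$-type, then it is right stable. If $M$ is right stable and satisfies $F_R$, then each $\mathcal J$-class contains finitely many $\mathcal R$-classes.*

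*Proof.* If $x=sxt$, the elements $xt^n$ lie in $J_x$ and descend in $\le_{\mathcal R}$. Either hypothesis gives $xt^n\,\mathcal R\,xt^{n+1}$ for some $n$. Multiplying on the left by $s^n$ gives $x\,\mathcal R\,xt$. For the second statement, right stability makes the $\mathcal R$-classes in a $\mathcal J$-class pairwise incomparable. ∎

In a stable monoid, either of $a\,\mathcal R\,a^2$ and $a\,\mathcal L\,a^2$ implies $a\,\mathcal H\,a^2$, and hence that $a$ lies in a subgroup.

A set $C\subseteq M$ is *recognisable* if it is a union of classes of a congruence of finite index. Its *residuals* are
$$Cw^{-1}=\{u:uw\in C\},\qquad u^{-1}C=\{w:uw\in C\}.$$
By the Myhill–Nerode theorem, $C$ is recognisable if and only if there are finitely many sets $Cw^{-1}$, and if and only if there are finitely many sets $u^{-1}C$. Recognisable sets form a Boolean algebra. The monoid $M$ is residually finite precisely when they separate its elements.

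## 3 General Monoids

We first compare Schützenberger groups with Schützenberger actions.

**Lemma 3.1.** *Let $R$ be an $\mathcal R$-class containing finitely many $\mathcal H$-classes. These classes and $\{0\}$ form a congruence of the action on $R^0$. If their Schützenberger group is residually finite, then so is the action.*

*Proof.* Fix $h\in R$. By Green's lemma, each $p$ with $ph\,\mathcal H\,h$ permutes $R$ by left multiplication. These permutations form a copy $\Gamma$ of the Schützenberger group, acting regularly on every $\mathcal H$-class in $R$. Their inverses are also left multiplications, so for $x\in R$ we have $xm\in R$ if and only if $pxm\in R$. Hence $\Gamma$ acts by automorphisms of the action on $R^0$.

For a normal subgroup $N$ of finite index in $\Gamma$, the $N$-orbits therefore form a congruence of finite index. Taking $N=\Gamma$ gives the first statement. If $\Gamma$ is residually finite, these congruences separate points. ∎

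Call a finite partition of a set $D\subseteq M$ *compatible* if, whenever $x,y$ lie in the same block and $xm,ym\in D$, the elements $xm,ym$ lie in the same block. Our examples arise as follows.

> $(*)$ Let $M$ be right stable, let $R$ be an $\mathcal R$-class in a $\mathcal J$-class $J$, and let $\theta$ be a homomorphism from $R^0$ to a finite action. The fibres of $\theta|_R$, together with $J\setminus R$, form a compatible partition of $J$.

Indeed, if $x,xm\in J$, then $x$ and $xm$ are $\mathcal R$-related.

**Lemma 3.2.** *Let $C$ be a block of a compatible partition of $D$, and let $W\subseteq M$ contain no infinite $\le_{\mathcal R}$-antichain. If $\{Dw^{-1}:w\in W\}$ is finite, then so is $\{Cw^{-1}:w\in W\}$.*

*Proof.* Otherwise we can find pairwise comparable elements $w_1,w_2,\ldots\in W$ such that the sets $Cw_i^{-1}$ are distinct and the sets $Dw_i^{-1}$ all equal one set $U$. Let $\kappa_i$ be the equivalence on $U$ that relates $u$ and $u'$ when $uw_i$ and $u'w_i$ lie in the same block. If $w_j\in w_iM$, compatibility gives $\kappa_i\subseteq\kappa_j$.

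Thus the $\kappa_i$ form a chain of equivalences with a bounded number of classes, and only finitely many are distinct. But each $Cw_i^{-1}$ is empty or a class of $\kappa_i$, a contradiction. ∎

**Proposition 3.3.** *Let $M$ be a right stable monoid satisfying $F_R$, in which every ideal is recognisable.*

1. *$M$ is residually finite if and only if its Schützenberger actions on all $\mathcal R$-classes are.*
2. *If $M$ has finite $\mathcal J$-type, then (S) holds and the actions on $M/\mathcal L$ and $M/\mathcal R$ are residually finite.*

*Proof.* Every $\mathcal J$-class is a difference of two ideals, so it is recognisable. By Lemma 3.2 with $W=M$, so are all the blocks in $(*)$. Taking $\theta$ constant shows that every $\mathcal R$-class is recognisable.

(1) If the Schützenberger actions are residually finite, these blocks separate the elements of $M$. Conversely, suppose $M$ is residually finite and let $x,y\in R^0$ be distinct. Choose a congruence of finite index on $M$ such that $R$ is a union of classes, and which separates $x$ and $y$ if both lie in $R$. Its classes in $R$, together with $\{0\}$, form a congruence of the action separating $x$ and $y$.

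(2) Assertion (S) follows from (1) and Lemma 3.1. That lemma also shows that every $\mathcal H$-class is a block as in $(*)$, so every $\mathcal L$-class $L$ is recognisable. The relation $u^{-1}L=v^{-1}L$ is then a right congruence of finite index. It contains $\mathcal L$ and separates $L$ from its complement. Hence the action on $M/\mathcal L$ is residually finite. The argument for $M/\mathcal R$ is dual. ∎

## 4 Monoids with the Descending Chain Condition on Right Ideals

The next result is the key to this section. We state it relative to an idempotent for use in Section 7.

**Proposition 4.1.** *Let $I$ be an ideal and $f$ an idempotent of $M$. Suppose that $Mf\setminus I$ contains no infinite strictly descending chain and no infinite antichain for $\le_{\mathcal R}$. Then $\{Iw^{-1}:w\in Mf\}$ is finite. In particular, every ideal of a monoid with DCC on right ideals is recognisable.*

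*Proof.* We may assume that $I\neq\emptyset$ and $f\notin I$. Passing to the Rees quotient, we may assume that $I=\{0\}$. Then every infinite sequence in $Mf$ has an ascending subsequence.

Put $S=fMf$. For $w,w'\in Mf$, the relation $w\in w'M$ implies $w\in w'S$. In particular, the monoid $S$ has DCC on right ideals and is right stable.

Call a sequence $(u_k,w_k)_{k\ge1}$ in $M\times Mf$ a *ladder* if
$$u_kw_k\ne0,\qquad u_lw_k=0\quad(l>k).$$
Every subsequence of a ladder is a ladder.

Suppose the proposition fails. Choose $w_0\le_{\mathcal R}w_1\le_{\mathcal R}\cdots$ in $Mf$ with distinct sets $Iw_k^{-1}$. These sets strictly decrease, and choosing $u_k\in Iw_{k-1}^{-1}\setminus Iw_k^{-1}$ produces a ladder.

Consider the elements $e\in S$ for which some ladder satisfies $w_ke=w_k$ for all $k$. The element $f$ is one of them. Choose such an $e$, and a corresponding ladder, with $SeS$ minimal. After passing to a subsequence, we can write
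$$w_k=w_{k+1}q_k,\qquad q_k\in eS.$$
If $Sq_kS=SeS$, right stability gives $e\in q_kS$, and then $w_{k+1}=w_{k+1}e\in w_kS$. This is impossible, since $u_{k+1}$ annihilates $w_k$ but not $w_{k+1}$. So every $q_k$ lies in the ideal
$$N=\{s\in SeS:SsS\ne SeS\}$$
of $S$.

Choose $n\ge1$ with $N^n=N^{n+1}$ and put $Q=N^n$. Then $Q^2=Q$ and $w_k\in w_{k+n}Q$. Hence the elements $y_k=u_kw_{k+n}$ of $Mf$ satisfy $y_kQ\ne\{0\}$. By taking an ascending subsequence of $(y_k)$, we find indices $k_0,k_1,\ldots$ with $k_{i+1}>k_i+n$, and elements $r_i\in S$, such that
$$y:=y_{k_0}=y_{k_i}r_i\qquad(i\ge1).$$

Among the elements $a\in S$ with $yaQ\ne\{0\}$, which include $f$, choose one with $aS$ minimal. As $Q^2=Q$, there is $c\in Q$ with $yacQ\ne\{0\}$. Minimality gives $a=acd$ for some $d\in S$. Thus $a=ae'$, where $e'=cd\in Q$.

Now put
$$u_i'=u_{k_i},\qquad w_i'=w_{k_i+n}r_ia\qquad(i\ge1).$$
Then $u_i'w_i'=ya\ne0$. For $j>i$ we have $u_j'w_i'=0$, because $k_j>k_i+n$. So this is a ladder, and $w_i'e'=w_i'$ for all $i$. Since $Se'S\subseteq N\subsetneq SeS$, this contradicts the choice of $e$.

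The last statement is the case $f=1$. ∎

The choice of $a$ above is borrowed from the standard proof that the radical of a right artinian ring is nilpotent. Lemma 2.1 and Propositions 3.3 and 4.1 now give:

**Theorem 4.2.** *Let $M$ be a monoid with DCC on right ideals.*

1. *$M$ is residually finite if and only if its Schützenberger actions on all $\mathcal R$-classes are residually finite.*
2. *If $M$ has finite $\mathcal J$-type, then $M$ is residually finite if and only if all its Schützenberger groups are.*

By Lemma 2.1 and its dual, DCC on both sides implies finite $\mathcal J$-type. Hence:

**Corollary 4.3.** *A monoid with DCC on left and right ideals is residually finite if and only if all its Schützenberger groups are.*

**Remark 4.4.** Even this corollary is not covered by [4, Remark 7.4]. Consider $\{1,0,v,w,x\}\cup\{g_i:i\ge1\}$ with
$$g_ig_j=g_{\min(i,j)},\qquad vg_i=v,\qquad g_iw=w,\qquad vw=x,$$
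and all other products of non-identity elements zero. This monoid has DCC on both sides. The only one-sided identity for $x$ is $1$, and $[J_x,J_1]$ is infinite.

## 5 Intermezzo: Residual Finiteness and Stability

The ascending chain condition does not imply stability, as the bicyclic monoid shows. We now recover stability from other hypotheses. Part of the first proof is the familiar Hopfian argument.

**Lemma 5.1.** *A monoid $M$ satisfying $A_R$ is right stable if any one of the following holds:*

- (a) *$M$ is residually finite;*
- (b) *the action on $M/\mathcal R$ is residually finite;*
- (c) *the Schützenberger actions on all $\mathcal R$-classes are residually finite;*
- (d) *$M$ has ACC on right congruences;*
- (e) *$M$ is left stable.*

*Proof.* Let $x=sxt$. For $n\ge0$ put $x_n=s^nx$ and $x_{-n}=xt^n$. Then
$$sx_n=x_{n+1},\qquad x_nt=x_{n-1}\qquad(n\in\mathbb Z).$$
By $A_R$, there is $m\ge0$ such that all $x_n$ with $n\ge m$ lie in one $\mathcal R$-class $R$. The right ideal $U=x_mM$ contains every $x_n$ and satisfies $sU=U$. We must prove that $x_{-1}\,\mathcal R\,x_0$.

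Suppose first that left multiplication by $s$ is injective on $U$. Write $x_{m+1}=x_mr$. Then $s^{m+1}x_{-1}r=s^{m+1}x_0$, so $x_{-1}r=x_0$, as required. This injectivity holds in cases (a), (d) and (e).

In case (a), $s$ maps the image of $U$ in any finite quotient onto itself, and so is injective on that image.

In case (d), the kernels of left multiplication by $s^n$ on $U$, extended by the identity relation, form an ascending chain of right congruences. Suppose the $n$th and $(n+1)$st coincide. If $u,v\in U$ and $su=sv$, writing $u=s^nu'$ and $v=s^nv'$ with $u',v'\in U$ shows that $u=v$.

In case (e), the equation $x_m=sx_mt$ gives $x_m=psx_m$ for some $p$. So $ps$ fixes $U$ pointwise.

In case (b), the argument for (a) shows that $s$ is injective on the set of $\mathcal R$-classes in $U$. This suffices, since $s^{m+1}x_{-1}\,\mathcal R\,s^{m+1}x_0$.

In case (c), take a homomorphism $\theta$ from $R^0$ to a finite action with $\theta(x_m)\ne\theta(0)$. As $x_m=x_{m+n}\cdot t^n$, the point $\theta(x_m)$ lies in the image of every power of $t$. It is therefore fixed by some positive power of $t$. Hence $x_m\cdot t^n\ne0$ for all $n$, and in particular $x_0,x_{-1}\in R$. ∎

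**Lemma 5.2.** *Let $M$ satisfy $D_R$. If $M$ is residually finite, or its action on $M/\mathcal L$ is, then $M$ is left stable.*

*Proof.* Let $x=sxt$. By $D_R$, some $a=s^n$ with $n\ge1$ satisfies $a=a^2b$ for some $b$.

In a finite monoid, the equation $a=a^2b$ puts $a$ in a subgroup with identity $ab$, in which $ab^2$ is the inverse of $a$. So it implies $a=ab^2a^2$. Apply this to the finite quotients of $M$, or to the transformation monoids of the finite quotients of the action on $M/\mathcal L$. In either case we obtain $a\,\mathcal L\,ab^2a^2$ in $M$.

Thus $a=ca^2$ for some $c$, and $x=axt^n=ca^2xt^n=cax\in Msx$. ∎

## 6 Monoids with the Ascending Chain Condition on Right Ideals

**Proposition 6.1.** *Let $M$ be a right stable monoid with ACC on right ideals, satisfying $F_L$. Then every ideal of $M$ is recognisable.*

*Proof.* The monoid has ACC on two-sided ideals, and each $\mathcal J$-class contains finitely many $\mathcal R$-classes. So every $\le_{\mathcal L}$-ascending sequence has two $\mathcal R$-related terms.

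We first show that
$$pu\,\mathcal R\,u\quad\Longrightarrow\quad puw\,\mathcal J\,uw\quad\text{for all }w\in M.\tag{6.1}$$
Write $u=puk$ and put $v_n=uk^nw$. Then $pv_{n+1}=v_n$, so $v_n\,\mathcal R\,v_{n+d}$ for some $n\ge0$ and $d\ge1$. Multiplying by $p^{n+d}$ gives $p^duw\,\mathcal R\,uw$, which proves (6.1).

Now let $I$ be an ideal, and suppose the right ideals $u_i^{-1}I$ $(i\ge1)$ are distinct. By $F_L$ we may assume that $(u_i)$ is $\le_{\mathcal L}$-monotone. If it descends, the sets $u_i^{-1}I$ ascend, contradicting ACC. If it ascends, there are $i<j$ with $u_i\,\mathcal R\,u_j$ and $u_i=pu_j$ for some $p$. Then (6.1) gives $u_i^{-1}I=u_j^{-1}I$, again a contradiction. ∎

**Theorem 6.2.** *Let $M$ be a monoid with ACC on right ideals and no infinite antichain of principal left ideals. Then both conclusions of Theorem 4.2 hold for $M$.*

*Proof.* Each side of the equivalence in (1) implies right stability, by Lemma 5.1. So does finite $\mathcal J$-type. Now apply Propositions 6.1 and 3.3. ∎

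We can now establish (SA).

**Theorem 6.3.** *Let $M$ satisfy $F_L$ and $F_R$. Suppose that it also satisfies $D_R$, or $D_L$, or both $A_L$ and $A_R$. Then the following are equivalent:*

1. *$M$ is residually finite;*
2. *all Schützenberger groups of $M$, and its actions on $M/\mathcal L$ and $M/\mathcal R$, are residually finite;*
3. *$M$ is stable and all its Schützenberger groups are residually finite.*

*Proof.* By duality we may omit the case $D_L$. Each of (1) and (2) implies stability, and hence (3). Under $D_R$ this follows from Lemmas 2.1 and 5.2. Under $A_L$ and $A_R$ it follows from Lemma 5.1 and its dual.

If (3) holds, then $M$ has finite $\mathcal J$-type by Lemma 2.1 and its dual. Its ideals are recognisable by Proposition 4.1 or 6.1. Proposition 3.3 gives (1) and (2). ∎

**Corollary 6.4.** *Let $M$ have ACC on left and right congruences; for example, let $K[M]$ be left and right noetherian for some field $K$. Then $M$ is residually finite if and only if its Schützenberger groups are. In particular, $M$ is residually finite if these groups are virtually soluble.*

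*Proof.* A one-sided congruence $\rho$ is determined by the one-sided ideal of $K[M]$ spanned by $\{u-v:(u,v)\in\rho\}$. This justifies the example.

Considering Rees congruences shows that $M$ has ACC on left and right ideals. It is stable by Lemma 5.1(d) and its dual, so Theorem 6.3 applies.

Finally, the Schützenberger groups of a monoid with ACC on right congruences have ACC on subgroups [12, Section 3]. If they are virtually soluble, they are therefore virtually polycyclic, and hence residually finite [5]. ∎

For a finitely generated commutative monoid, Hilbert's basis theorem and this corollary give Malcev's theorem.

In view of Theorem 4.2, one would like to delete $F_L$ from Theorem 6.2. This is impossible, even when all $\mathcal J$-classes are finite.

**Example 6.5.** We use partial maps of $\{0,1,2,\ldots\}$, acting on the right. For $k\ge1$ and $0\le j\le k$, let $\alpha_{j,k}$ be undefined below $j$, send $[j,k)$ to $0$, and fix every point from $k$ on. For $1\le j\le k$, define $\beta_{j,k}$ in the same way, except that it sends $[j,k)$ to $k$.

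Let $\gamma$ stand for either letter, and put $m=\max(k,k')$. Then
$$
\alpha_{j,k}\gamma_{j',k'}=\begin{cases}\alpha_{j,m}&j'=0,\\ \gamma_{\max(k,j'),m}&j'\ge1,\end{cases}
\qquad
\beta_{j,k}\gamma_{j',k'}=\begin{cases}\gamma_{j',k'}&k<j',\\ \gamma_{j,k'}&j'\le k<k',\\ \beta_{j,k}&k'\le k.\end{cases}
$$
So these maps form a monoid $T$ with identity $\alpha_{0,1}$. The second index is determined by the map, and we call it the *level*. The level of a product is the larger of the levels of the factors.

Let $M=T\cup\{y_0,y_1,\ldots\}\cup\{0\}$, where $0$ is a zero and
$$y_i\tau=y_{i\tau},\qquad \tau y_i=y_i,\qquad y_iy_j=0\qquad(\tau\in T).$$
Here $y_{i\tau}$ means $0$ if $i\tau$ is undefined. Each element of $T$ has finitely many divisors, since each level is finite. The other elements form a strict chain
$$y_1>y_2>\cdots>y_0>0$$
in both $\le_{\mathcal R}$ and $\le_{\mathcal J}$. Thus all $\mathcal J$-classes are finite, and so are all Schützenberger groups and Schützenberger actions.

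To prove ACC on right ideals, it is enough to show that in every infinite sequence of distinct elements of $T$, some term is a right multiple of an earlier one. We may assume that the letter is constant and the levels increase. If a first index repeats, use
$$\alpha_{j,k}\alpha_{0,k'}=\alpha_{j,k'}\quad\text{or}\quad\beta_{j,k}\beta_{1,k'}=\beta_{j,k'}\qquad(k<k').$$
Otherwise the first indices are unbounded, and we use $\gamma_{j,k}\gamma_{j',k'}=\gamma_{j',k'}$ for $j'>k$. The monoid also satisfies $A_L$, since it has ACC on ideals and finite $\mathcal J$-classes.

However, every finite quotient identifies some $y_i$ and $y_j$ with $1\le i<j$. It then identifies $y_i\alpha_{j,j+1}=0$ with $y_j\alpha_{j,j+1}=y_0$. So $M$ is not residually finite.

## 7 Monoids with $\mathcal J$-classes of Finite Type

We begin with a local form of Corollary 4.3, which also contains [4, Remark 7.4] and Golubov's theorem.

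**Theorem 7.1.** *Let $M$ have finite $\mathcal J$-type. Suppose that for every $x\in M$ there are $e,f$ with $ex=x=xf$ such that neither the $\mathcal R$-classes in $[J_x,J_f]$ nor the $\mathcal L$-classes in $[J_x,J_e]$ contain an infinite descending chain or an infinite antichain. Then (S) holds for $M$.*

*Proof.* Suppose the Schützenberger groups are residually finite, and let $x\ne y$. We may assume that $J_y$ is not strictly above $J=J_x$. Take $e$ and $f$ for $x$.

The powers of $f$ lie in $[J_x,J_f]$, so $f^n\,\mathcal R\,f^{2n}$ for some $n\geq1$. By stability, $f^n$ lies in a subgroup, whose identity is again a right identity for $x$. Replacing $f$ by this identity only shrinks the interval. So we may assume that $f$, and dually $e$, is idempotent.

We cannot have $yf=ey=x$. Otherwise $y\in J$, so left stability gives $y\in Mx$, and then $y=yf=x$. By duality, assume $yf\ne x$. By Lemma 3.1 and $(*)$, some compatible partition of $J$ has a block $C$ containing $x$ but not $yf$.

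Let $I=\{m:x\notin MmM\}$. The set $Mf\setminus I$ lies in $[J_x,J_f]$. Applying Proposition 4.1 to the ideals $I$ and $I\cup J$ shows that $\{Jw^{-1}:w\in Mf\}$ is finite. By Lemma 3.2 with $W=Mf\setminus I$, the family $\{Cw^{-1}:w\in Mf\}$ is also finite, since $Cw^{-1}=\emptyset$ for $w\in I$.

As $(Cf^{-1})m^{-1}=C(mf)^{-1}$, the set $Cf^{-1}$ is recognisable. It contains $x$ but not $y$. ∎

To complete the first row of Table 1, we need a lemma and an example. The lemma resembles Hotzel's finiteness theorem for weakly periodic semigroups with ACC on right congruences [6].

**Lemma 7.2.** *Let $M$ have finite $\mathcal J$-type and satisfy $F_R$, $D_L$ and at least one of $A_L$, $A_R$. Then $M$ has finitely many left and right ideals.*

*Proof.* We first show that $M$ has finitely many idempotents. Each $\mathcal R$-class contains finitely many, so otherwise $F_R$ gives a strictly $\le_{\mathcal R}$-monotone sequence of idempotents. By stability they lie in distinct $\mathcal J$-classes.

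If $g\le_{\mathcal R}h$ are idempotents, then $gh$ is an idempotent with $gh\,\mathcal R\,g$ and $gh\le_{\mathcal L}h$. Working from the top down, we can therefore replace any finite part of the sequence by idempotents in the same $\mathcal R$-classes that also form a $\le_{\mathcal L}$-chain. König's lemma gives an infinite sequence that is strictly monotone in both orders, in the same direction. This contradicts the hypotheses.

We now prove, by induction on the natural order of idempotents, that $Me$ meets finitely many $\mathcal R$-classes for every idempotent $e$. The case $e=1$ gives the lemma. Put $S=eMe$ and $N=S\setminus H_e$. By stability, $N$ is an ideal of $S$. Let $E$ be the ideal of $S$ generated by the idempotents of $N$.

**Claim.** *$N^n\subseteq E$ for some $n$.*

First observe that
$$\text{for all }a_1,a_2,\ldots\in N,\text{ some product }a_k\cdots a_1\text{ lies in }E.\tag{7.1}$$
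Indeed, by $D_L$, some $z=a_k\cdots a_1$ satisfies $z=bz$ with $b\in Sa_{k+1}\subseteq N$. By $D_L$ and stability, a power of $b$ lies in a subgroup. Its identity $g$ belongs to $N$, and $z=gz\in E$.

Two $\le_{\mathcal R}$-comparable elements of $N\setminus N^2$ differ by a unit of $S$. So this set meets finitely many $\mathcal R$-classes; choose representatives $g_1,\ldots,g_r$ in it. An element $z\in N$ outside $E\cup\bigcup_i g_iS$ could be written as $z_1a_1$, with $z_1,a_1\in N$ and $z_1$ again outside this union. Repeating this contradicts (7.1). Hence $N\subseteq E\cup\bigcup_i g_iS$, and by induction
$$N^n\subseteq E\cup\bigcup g_{i_1}\cdots g_{i_n}S.$$
By (7.1) and König's lemma, all sufficiently long products of the $g_i$ lie in $E$. This proves the claim.

If $Me$ met infinitely many $\mathcal R$-classes, $F_R$ would give arbitrarily long chains $w_0>_{\mathcal R}w_1>_{\mathcal R}\cdots$ in $Me$. Here $w_{i+1}\in w_iN$, so $w_{i+n}\in w_iE$. Thus between $w_i$ and $w_{i+n}$ lies an element of $Mg$, for some idempotent $g<e$. Taking $i=0,n+1,2(n+1),\ldots$ shows that $\bigcup_{g<e}Mg$ meets arbitrarily many $\mathcal R$-classes. This contradicts the induction hypothesis. ∎

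**Example 7.3.** For finite $i\ge1$ and $i\le j\le\infty$, let $\rho_{i,j}$ be the partial map of $\{1,2,\ldots,\infty\}$ that fixes $1,\ldots,i-1$, sends $i$ to $j$, and is undefined elsewhere. Let $\rho_{0,0}$ be the empty map. For $i\ge1$,
$$\rho_{i,j}\rho_{k,l}=\begin{cases}\rho_{k,l}&k<i,\\ \rho_{i-1,i-1}&i\le k<j,\\ \rho_{i,l}&k=j,\\ \rho_{i,j}&k>j.\end{cases}$$
Let $M$ consist of these maps and an identity.

We have $\rho_{k,l}\le_{\mathcal R}\rho_{i,j}$ exactly when $k<i$, or $k=i$ and $l\ge j$. This is a total order. Each $\rho_{k,l}$ has finitely many left multiples, and all of them are also right multiples. So $M$ is $\mathcal J$-trivial and satisfies $F_R$ and $D_L$.

Every finite quotient identifies some $\rho_{1,j}$ and $\rho_{1,k}$ with $j<k<\infty$. Multiplying on the right by $\rho_{j,\infty}$, we see that it identifies $\rho_{1,\infty}$ with $\rho_{0,0}$. So $M$ is not residually finite.

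From now on, $\Sigma$ denotes a subset of $\{A_L,A_R,D_L,D_R,F_L,F_R\}$.

**Theorem 7.4.** *Assertion (S) holds for all monoids of finite $\mathcal J$-type satisfying $\Sigma$ if and only if $\Sigma$ contains one of*
$$\{F_R,D_R\},\quad\{F_L,F_R,A_R\},\quad\{F_R,D_L,A_L\},\quad\{F_R,D_L,A_R\},$$
*or the dual of one of them.*

*Proof.* Sufficiency follows from Theorems 4.2 and 6.2 and Lemma 7.2. Suppose $\Sigma$ contains none of these sets or their duals. In each of the following cases we give a monoid satisfying $\Sigma$ that has finite $\mathcal J$-classes and is not residually finite.

*Case 1: $\Sigma$ contains neither $F_L$ nor $F_R$.* Take $\{1,0,z\}\cup\{b_i,c_i:i\ge1\}$, with $b_ic_i=z$ and all other products of non-identity elements zero. It satisfies all four chain conditions. A finite quotient identifies two of the $b_i$, and hence identifies $z$ with $0$.

*Case 2: $\Sigma$ contains both.* Then $\Sigma=\{F_L,F_R\}$. Take $[0,1]$ under the operation $\min(a+b,1)$. Every $a>0$ is the $n$th power of a nilpotent element for each $n$, so it maps to the zero of every finite quotient.

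*Case 3: $\Sigma$ contains exactly one,* say $F_R$. Then either $\Sigma=\{F_R,D_L\}$ or $\Sigma\subseteq\{F_R,A_L,A_R\}$. Use Example 7.3 or Example 6.5, respectively. ∎

## 8 Monoids with $\mathcal J$-classes of Arbitrary Type

Two more examples complete the table. The first is a variation on the constructions in [4, Sections 3 and 5].

**Example 8.1.** Let $G=C_2\wr\mathbb Z=B\rtimes\langle t\rangle$, where $B$ has basis $b_i$ $(i\in\mathbb Z)$ and $tb_it^{-1}=b_{i+1}$. This group is residually finite, as its quotients $C_2\wr C_d$ show. Let $K=\langle b_i:i\ge0\rangle$, and let $X$ be the set of cosets $Kg$.

Take either $P=B$ or $P=\bigcup_{n\ge0}Bt^n$. In both cases $pKp^{-1}\subseteq K$ for all $p\in P$. Let $\overline P$ be a disjoint copy of $P$, and define
$$M_P=\{1\}\cup\overline P\cup X\cup G\cup\{0\}.$$
We retain the multiplications in $\overline P$ and $G$, and put
$$\overline p\cdot Kg=Kpg,\qquad Kg\cdot h=Kgh\qquad(p\in P,\ g,h\in G).$$
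All remaining products of non-identity elements are zero.

Write $P_n=\overline{Bt^n}$ whenever $Bt^n\subseteq P$, and $X_n=\{Kg:g\in Bt^n\}$ for $n\in\mathbb Z$. The $\mathcal R$-classes are $\{1\}$, $\{0\}$, $G$, $X$ and the $P_n$. The $\mathcal L$-classes, which are also the $\mathcal H$-classes, are $\{1\}$, $\{0\}$, $G$, the $X_n$ and the $P_n$. Each Schützenberger group is $G$ or a quotient of the elementary abelian group $B$, and so is residually finite.

For $d\ge1$, merge $P_m$ with $P_n$ whenever $m,n\ge d$ and $m\equiv n\pmod d$. Starting from $\mathcal R$, this gives a left congruence of finite index. Starting from $\mathcal L$, and also merging $X_m$ with $X_n$ whenever $m\equiv n\pmod d$, we get a right congruence of finite index. As $d$ varies, these congruences intersect in $\mathcal R$ and $\mathcal L$ respectively. So the actions on $M_P/\mathcal R$ and $M_P/\mathcal L$ are residually finite.

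In a finite quotient of $M_P$, the subgroups $K\subseteq t^{-1}Kt$ of $G$ have images of the same order, and hence the same image. Thus $b_{-1}$ is identified with an element of $K$, and the distinct elements $K$ and $Kb_{-1}$ of $X$ are identified. So $M_P$ is not residually finite, and both (S) and (SA) fail.

If $P=B$, there are five $\mathcal R$-classes and the poset of $\mathcal L$-classes has finite height. So $M_P$ satisfies all six conditions except $F_L$. For the other choice of $P$, the $P_n$ form a descending chain in both orders, and the $X_n$ form a chain of $\mathcal L$-classes. So $M_P$ satisfies $F_L$, $F_R$ and $A_R$.

**Example 8.2.** We construct an $\mathcal L$-trivial monoid that is not residually finite, although it has finitely many right ideals and its $\mathcal L$-classes form a chain.

Enumerate the pairs of rationals $a_n<b_n<0$, and choose irrationals $r_n\in(a_n,b_n)$. There are order automorphisms $\lambda_n$ of $\mathbb Q$, acting on the right, with the following properties:

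- $\lambda_n$ fixes every point below $r_n$, and $0\lambda_n<b_n$;
- the graph on $\mathbb Q$ with an edge from $q$ to $q\lambda_n$, for each $n$ and each $q>r_n$, is a forest (in particular, it has no loops or multiple edges).

To obtain them, define all the $\lambda_n$ on the intervals $(r_n,\infty)$ by one back-and-forth construction, one value at a time. Begin each $\lambda_n$ by choosing $0\lambda_n\in(r_n,b_n)$. At every step the new image or preimage may be chosen from a non-empty open interval. So it can be taken different from the given point and from all points used so far, and no cycle is created.

Let $\Lambda$ be the group generated by the $\lambda_n$. We claim that
$$\lambda\in\Lambda,\ 0\lambda=0\quad\Longrightarrow\quad q\lambda=q\text{ for all }q\le0.\tag{8.1}$$
Write $\lambda$ as a word and follow the trajectory of $0$. If a letter $\lambda_n^{\pm1}$ is applied at a point below $r_n$, it can be deleted without changing $\lambda$ on $\mathbb Q_{\le0}$. Otherwise the trajectory is a closed walk in a forest, so the word is empty or contains a cancelling pair. Induction on the length proves (8.1).

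Let $M$ be the monoid of restrictions to $\mathbb Q_{\le0}$ of those $\lambda\in\Lambda$ with $0\lambda\le0$. The factorisation $\mu=(\mu\nu^{-1})\nu$ shows that $\mu\le_{\mathcal L}\nu$ in $M$ if and only if $0\mu\le0\nu$. By (8.1), an element $\mu$ of $M$ is determined by $0\mu$. Hence the $\mathcal L$-classes are singletons and form a chain. In particular, all Schützenberger groups are trivial.

Now let $\mu,\nu\in\Lambda$ represent non-identity elements of $M$, and put $\kappa=\mu^{-1}\nu$. Since $(0\mu)\kappa=0\nu<0$, there is $n$ with $a_n=0\mu$ and $b_n\kappa<0$. Then $\lambda_n\kappa$ represents an element of $M$, and $\mu(\lambda_n\kappa)=\nu$ in $M$. So all non-identity elements are $\mathcal R$-related.

For such an element $\mu$ we have $\mu\,\mathcal R\,\mu^2$, but $\mu$ and $\mu^2$ are not $\mathcal L$-related. Thus $M$ is not left stable, and by Lemma 5.2 it is not residually finite.

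**Theorem 8.3.**

1. *Assertion (SA) holds for all monoids satisfying $\Sigma$ if and only if $\Sigma$ contains $\{F_L,F_R\}$ and one of $\{D_L\}$, $\{D_R\}$, $\{A_L,A_R\}$.*
2. *Assertion (S) holds for all monoids satisfying $\Sigma$ if and only if $\Sigma$ contains $\{F_L,F_R\}$ and one of $\{D_L,D_R\}$, $\{D_R,A_L\}$, $\{D_L,A_R\}$.*

*Proof.* Example 8.1 with $P=B$, and its dual, show that $F_L$ and $F_R$ are needed in both parts. Assume that both belong to $\Sigma$.

(1) Sufficiency is Theorem 6.3. In the remaining cases $\Sigma$ is contained in $\{F_L,F_R,A_R\}$ or its dual, and the second monoid of Example 8.1, or its dual, is a counterexample.

(2) Each of the three pairs implies stability, by Lemmas 2.1 and 5.1(e) and their duals. So Theorem 6.3 gives (S).

In the remaining cases, up to duality, $\Sigma$ is contained in $\{F_L,F_R,A_R,D_R\}$ or in $\{F_L,F_R,A_L,A_R\}$. Example 8.2 deals with the first set. The bicyclic monoid satisfies the second and has trivial Schützenberger groups. It is not stable, so it is not residually finite by Theorem 6.3. ∎

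**Remark 8.4.** Table 1 settles the problem for chain and antichain conditions on one-sided ideals. Conditions on congruences are stronger, and we have not determined whether ACC on right congruences alone implies the conclusions of Theorem 4.2.
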